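\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spt}{spt}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scalar curvature and the Minkowski inequality]{Scalar curvature and the Minkowski inequality for arbitrary small surfaces in $3$-manifolds}
\author{Claude}
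\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the local comparison problem for the Minkowski inequality in Riemannian $3$-manifolds. If the scalar curvature at a point is less than $6\kappa$, then every closed embedded surface near that point has larger total absolute mean curvature than the geodesic sphere of the same area in the space form of curvature $\kappa$. No convexity, star-shapedness, minimizing property or bound on the topology is assumed, and the threshold $6\kappa$ is optimal. This is the counterpart for total mean curvature of O.~Druet's local isoperimetric theorem. On a closed manifold we also find the first two terms in the small area expansion of the least total absolute mean curvature, and we show that connected almost minimizers become round and concentrate at the maxima of the scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

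Minkowski's inequality states that round spheres have the least total mean curvature among convex surfaces of a given area in $\R^3$. It was extended to star-shaped mean convex surfaces by Guan and Li \cite{GL}, and to outward minimizing surfaces by Huisken; see \cite{FS,AFM}. For general surfaces the mean curvature has to be replaced by its absolute value \cite{DHMT}. In this form the inequality has recently been proved for all closed embedded surfaces by Fogagnolo and Mazzieri \cite{FM} and by Li and Li \cite{LL}; see also Luo and Wei \cite{LW}. The arguments in \cite{FM,LW} rest on Topping's sharp mean width estimate \cite{T26}.

Much less is known when the ambient space is curved. For convex surfaces, the sharp inequality in the round sphere goes back to Blaschke \cite{Bl}, and Ghomi and Spruck \cite{GS} established the Euclidean inequality in Cartan--Hadamard $3$-manifolds. In hyperbolic space, large geodesic spheres fail to minimize even among convex surfaces; see \cite{Ho} for the state of this problem of Santal\'o. There are also sharp inequalities for star-shaped surfaces in certain static spaces \cite{BHW}, and inequalities under nonnegative Ricci curvature in which the area of the surface is replaced by that of its minimizing hull \cite{BFM}.

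For the isoperimetric inequality, the effect of curvature at small scales is well understood. After work of Morgan and Johnson \cite{MJ}, Druet \cite{Dr} proved that a strict upper bound on the \emph{scalar} curvature suffices to compare all small domains with balls in a space form. The aim of this paper is to prove the same statement for the Minkowski inequality, in the class of all closed embedded surfaces (Theorem \ref{thm:local}). Equivalently, the scalar curvature at a point is the largest Minkowski deficit that surfaces shrinking to that point can have in the limit. As a consequence we determine, up to second order, the least total absolute mean curvature of surfaces of small area in a closed manifold (Theorem \ref{thm:profile}). To our knowledge, no sharp comparison of this kind was available for arbitrary surfaces in a general Riemannian $3$-manifold.

These results do not follow by writing the Euclidean inequality in normal coordinates. A change of metric alters the mean curvature by a multiple of the full second fundamental form, whose integral is not controlled by the area and the total absolute mean curvature. We therefore pass to the minimizing hull in the curved metric and evolve it by the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. The second fundamental form is controlled on almost every level set of the flow, and there Euclidean results may be used. The area lost in passing to the hull is estimated by the first variation formula, following an idea of \cite{FM,LW}. In a curved metric this estimate carries an error of the same order as the scalar curvature term we are looking for. To remove it, we prove that an almost optimal surface and its hull converge to the \emph{same} varifold. The scalar curvature then emerges from the Bianchi identity.

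We work in dimension three because the Euclidean inequality for arbitrary hypersurfaces is open in higher dimensions \cite{FM}. As in \cite{Dr}, the bound on the scalar curvature is strict and the conclusion concerns small surfaces. In particular, we do not prove Blaschke's inequality for arbitrary surfaces in the round sphere, nor the Euclidean inequality for large nonconvex surfaces in Cartan--Hadamard manifolds.

The results are stated in Section \ref{sec:statements}. They all follow from a blow-up theorem, whose proof occupies Sections \ref{sec:round} and \ref{sec:correction}, and they are deduced from it in Section \ref{sec:comparison}. Two technical propositions, one on the inverse mean curvature flow and the other on varifold limits, are proved in the appendices.

\section{Background and statements of the results}\label{sec:statements}

Let $(N,g)$ be a smooth Riemannian $3$-manifold without boundary, with scalar curvature $\Sc_g$. Unless another regularity is specified, a \emph{closed surface} is a nonempty smooth compact embedded surface without boundary. It need not be connected. We write $H$ for the sum of the principal curvatures, $\II$ for the second fundamental form, $A(\Sigma)$ for the area, and
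\[
M(\Sigma)=\int_\Sigma |H|\,dA .
\]
A geodesic sphere in the space form of curvature $\kappa$ satisfies $M^2=16\pi A-4\kappa A^2$. This suggests the following normalization.

\begin{definition}
The \emph{Minkowski deficit} of a closed surface $\Sigma\subset N$ is
\[
J(\Sigma)=\frac32\cdot\frac{16\pi A(\Sigma)-M(\Sigma)^2}{A(\Sigma)^2}.
\]
\end{definition}

Thus $J=6\kappa$ on the model spheres. For the geodesic sphere $S_r(p)\subset N$ one has
\[
A=4\pi r^2\Big(1-\frac{\Sc_g(p)}{18}r^2+O(r^4)\Big),\qquad
M=8\pi r\Big(1-\frac{\Sc_g(p)}{9}r^2+O(r^4)\Big);
\]
see \cite{Gr} and the proof of \cite[Proposition 2.1]{AL}. Hence
\begin{equation}\label{eq:spheres}
\lim_{r\to0}J(S_r(p))=\Sc_g(p).
\end{equation}
Our main result says that no other family of surfaces does better.

\begin{theorem}\label{thm:local}
Let $p\in N$ and $\kappa\in\R$ satisfy $\Sc_g(p)<6\kappa$. Then there is $r>0$ such that every closed surface $\Sigma$ contained in the geodesic ball $B_r(p)$ satisfies
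\begin{equation}\label{eq:main}
M(\Sigma)^2>16\pi A(\Sigma)-4\kappa A(\Sigma)^2 .
\end{equation}
Consequently, for every $p\in N$,
\begin{equation}\label{eq:recover}
\Sc_g(p)=\lim_{r\to0}\ \sup_{\Sigma\subset B_r(p)}J(\Sigma).
\end{equation}
\end{theorem}

By \eqref{eq:spheres}, the conclusion \eqref{eq:main} is false if $\Sc_g(p)>6\kappa$. The case $\kappa=0$ reads as follows.

\begin{corollary}
The Euclidean inequality $M^2\ge16\pi A$ holds for all closed surfaces in a neighborhood of any point where $\Sc_g<0$. It fails in every neighborhood of a point where $\Sc_g>0$.
\end{corollary}

On a closed manifold it is enough to assume that the area is small. We define the \emph{Minkowski profile} of $(N,g)$ by
\[
\mu_g(a)=\inf\{M(\Sigma):\ \Sigma\subset N\text{ is a closed surface with }A(\Sigma)=a\}.
\]

\begin{theorem}\label{thm:profile}
Let $N$ be closed. If $\max\Sc_g<6\kappa$, there is $a_0>0$ such that \eqref{eq:main} holds for every closed surface of area less than $a_0$. Moreover,
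\[
\mu_g(a)^2=16\pi a-\frac23\,(\max\Sc_g)\,a^2+o(a^2)\qquad\text{as }a\to0 .
\]
\end{theorem}

Both theorems are consequences of the next one.

\begin{theorem}\label{thm:blowup}
Let $\Sigma_i$ be connected closed surfaces contained in a fixed compact subset of $N$. Assume that
\[
A(\Sigma_i)=4\pi\eps_i^2\to0,\qquad \limsup_{i\to\infty}\frac{M(\Sigma_i)^2}{16\pi A(\Sigma_i)}\le1 .
\]
After passing to a subsequence, the surfaces $\Sigma_i$ shrink to a point $p\in N$ and the following hold.
\begin{enumerate}
\item[(i)] In normal coordinates centered at a point of $\Sigma_i$ and dilated by $\eps_i^{-1}$, the surfaces converge as varifolds to a unit sphere with multiplicity one.
\item[(ii)] $\limsup_{i\to\infty}J(\Sigma_i)\le\Sc_g(p)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $N$ is closed, Theorem \ref{thm:blowup} applies to any sequence of connected closed surfaces with $A(\Sigma_i)\to0$ and $J(\Sigma_i)\to\max\Sc_g$. Such almost minimizers are therefore asymptotically round, and they can only accumulate at maximum points of the scalar curvature.
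\end{remark}

\section{Roundness of almost optimal surfaces: the proof of Theorem \ref{thm:blowup}(i)}\label{sec:round}

The argument uses three propositions. The first one collects known Euclidean results. We denote the flat metric by $\delta$. For a compact convex set $K\subset\R^3$, let $m(K)$ be the integral of its width function over $S^2$. Let $|\partial K|$ be its surface area, counted twice if $K$ is planar. Both quantities are continuous under Hausdorff convergence, and $m(K)=8\pi\rho$ for a ball of radius $\rho$.

\begin{proposition}\label{prop:euclid}
The following hold in $(\R^3,\delta)$.
\begin{enumerate}
\item[(a)] $m(K)^2\ge16\pi|\partial K|$. If equality holds and $|\partial K|>0$, then $K$ is a ball.
\item[(b)] $m(K)\ge4\pi r$, where $r$ is the circumradius of $K$.
\item[(c)] $M(S)\ge m(\conv S)$ for every connected closed surface $S$ of class $C^1\cap W^{2,2}$.
\end{enumerate}
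\end{proposition}

Item (a) is Minkowski's theorem \cite{Sch}, and (b) is due to Linhart \cite{Li}; see also \cite[Proposition 2.5 and Theorem 2.6]{FM}. Item (c) is the main theorem of \cite{T26}. It extends to the stated regularity by smooth approximation in $C^1\cap W^{2,2}$.

For the second proposition, let $g$ be a smooth metric on $\R^3$ which equals $\delta$ outside a compact set. Let $E$ be a bounded strictly outward minimizing domain whose boundary is smooth, connected and has $H>0$. Let $u$ be the proper weak solution of the inverse mean curvature flow starting from $E$ \cite[Theorem 3.1]{HI}, extended by $u=0$ on $E$. For $t>0$ put $E_t=\{u<t\}$ and $\Gamma_t=\partial E_t$. The following facts are proved in \cite[Sections 1, 4 and 5]{HI}:
\begin{itemize}
\item $E_t$ is outward minimizing, and $A(\Gamma_t)=e^tA(\partial E)$;
\item for almost every $t$, $\Gamma_t$ is a connected closed surface of class $C^{1,\alpha}\cap W^{2,2}$, on which $H=|\nabla u|$ almost everywhere.
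\end{itemize}
We split $\R^3\setminus\overline E$, up to a null set, into $G=\{\nabla u\ne0\}$ and $P=\{\nabla u=0\}$. On $G$ we write $\nu=\nabla u/|\nabla u|$.

\begin{proposition}\label{prop:flow}
For almost every $t>0$,
\begin{equation}\label{eq:flow}
e^{-t/2}M(\Gamma_t)\le M(\partial E)-\int_{G\cap E_t}e^{-u/2}\Ric(\nu,\nu)\,dV+\int_{P\cap E_t}|\Ric|\,dV .
\end{equation}
Moreover, for each $T>0$ there is $C_T$, depending only on $T$, such that
\begin{equation}\label{eq:sff}
\int_0^T\!\!\int_{\Gamma_t}|\II|\,dA\,dt\le C_T\Big(M(\partial E)+\int_{\R^3}|\Ric|\,dV\Big).
\end{equation}
\end{proposition}

The third proposition identifies the limits which will occur. Here $\mathbf H$ is the mean curvature vector.

\begin{proposition}\label{prop:rigid}
Let $S_i\subset\R^q$ be connected closed surfaces of class $C^1\cap W^{2,2}$. Let $B$ be a closed ball of radius $\rho$ in a three-dimensional affine subspace. Assume that
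\[
\conv S_i\to B,\qquad A(S_i)\to4\pi\rho^2,\qquad \limsup_{i\to\infty}\int_{S_i}|\mathbf H|\,dA\le8\pi\rho .
\]
Then $S_i$ converges to the $2$-sphere $\partial B$ with multiplicity one, both as varifolds and as flat chains modulo $2$.
\end{proposition}

Propositions \ref{prop:flow} and \ref{prop:rigid} are proved in Appendices \ref{app:flow} and \ref{app:rigid}.

\subsection*{The blow-up}
Let $\Sigma_i$ be as in Theorem \ref{thm:blowup}. We pass to subsequences without further mention. Fix an isometric embedding $\iota$ into some $\R^q$ of a neighborhood of the given compact set. The mean curvature vector of $\iota(\Sigma_i)$ has length at most $|H|+C$. Topping's diameter estimate \cite[Theorem 1.1]{T08} therefore gives
\[
\operatorname{diam}\Sigma_i\le C\big(M(\Sigma_i)+A(\Sigma_i)\big)< L\eps_i
\]
for some constant $L$. Choose $p_i\in\Sigma_i$. We may assume that $p_i\to p$, and we take normal coordinates at $p_i$ with respect to convergent orthonormal frames.

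Dilate these coordinates by $\eps_i^{-1}$, and let $\tilde g_i$ be the expression of $\eps_i^{-2}g$ in them. Fix a cutoff function $\chi$ which equals $1$ on the coordinate ball $B_{L+1}$ and is supported in $B_{L+2}$. The metrics $g_i=\delta+\chi(\tilde g_i-\delta)$ on $\R^3$ satisfy
\begin{equation}\label{eq:metric}
g_i=\delta+\eps_i^2h+o(\eps_i^2)\quad\text{in }C^3,\qquad g_i=\delta\quad\text{outside }B_{L+2},
\end{equation}
where $h$ is smooth and compactly supported. From now on we regard $\Sigma_i$ as a surface in $B_L\subset(\R^3,g_i)$. Areas and mean curvatures refer to $g_i$, whereas balls, convex hulls and circumradii are Euclidean. Thus
\[
A(\Sigma_i)=4\pi,\qquad M(\Sigma_i)\to m_\infty\le8\pi .
\]

\subsection*{The minimizing hull}
Let $\Omega_i^*$ be the strictly minimizing hull in $(\R^3,g_i)$ of the region enclosed by $\Sigma_i$, and put $\Sigma_i^*=\partial\Omega_i^*$. By \cite[Section 1]{HI}, $\Sigma_i^*$ is of class $C^{1,1}$ and has least area among surfaces enclosing $\Sigma_i$. It is minimal away from $\Sigma_i$. Almost everywhere on $\Sigma_i\cap\Sigma_i^*$, the two mean curvatures agree and are nonnegative. Also, $\Sigma_i^*$ is connected, because $\Omega_i^*$ and its complement are. We set
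\[
\mathsf a_i=4\pi-A(\Sigma_i^*)\ge0,\qquad
\mathsf m_i=M(\Sigma_i)-M(\Sigma_i^*)=\int_{\Sigma_i\setminus\Sigma_i^*}|H|\,dA\ge0 .
\]

Let $r_i$ and $y_i$ be the circumradius and circumcenter of $\Sigma_i$, and let $X_i=x-y_i$. For any $2$-plane $\Pi$,
\begin{equation}\label{eq:div}
\dv_\Pi X_i=2+\tfrac12\tr_\Pi\big(X_i^a\partial_ag_i\big)=2+O(\eps_i^2).
\end{equation}
We subtract the first variation formulas for $\Sigma_i$ and $\Sigma_i^*$ in the direction $X_i$. The mean curvature terms cancel on the contact set, so
\begin{equation}\label{eq:pocket}
2\mathsf a_i\le\big(r_i+o(1)\big)\mathsf m_i+\mathsf e_i,\qquad
\mathsf e_i=\int_{\Sigma_i^*}(\dv_{\Sigma_i^*}X_i-2)\,dA-\int_{\Sigma_i}(\dv_{\Sigma_i}X_i-2)\,dA .
\end{equation}
In Euclidean space $\mathsf e_i=0$, and this is the estimate used in \cite{FM,LW}. For the moment we only know that $\mathsf e_i=O(\eps_i^2)$.

By \eqref{eq:div}, $\Sigma_i^*$ is not a minimal surface. Hence \cite[Lemma 5.6]{HI} approximates it in $C^1$, with bounded second fundamental forms, by smooth strictly outward minimizing surfaces with $H>0$. Along this approximation the mean curvatures converge weakly. We may therefore choose a domain $E_i$ to which Proposition \ref{prop:flow} applies, with
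\begin{equation}\label{eq:approx}
|A(\partial E_i)-A(\Sigma_i^*)|+|M(\partial E_i)-M(\Sigma_i^*)|+\vol(E_i\triangle\Omega_i^*)+d_{\mathcal H}(\partial E_i,\Sigma_i^*)\le\eps_i^3 .
\end{equation}
Here $d_{\mathcal H}$ is the Hausdorff distance. Let $u_i$, $E_{i,t}$, $\Gamma_{i,t}$, $G_i$ and $P_i$ be the objects attached to the flow starting from $E_i$. We put $K_{i,t}=\conv\Gamma_{i,t}$ and $\rho_t=e^{t/2}$.

\begin{lemma}\label{lem:balls}
We have $m_\infty=8\pi$, $\mathsf a_i\to0$ and $\mathsf m_i\to0$. Moreover, there is a continuous curve $t\mapsto c_t$, $t\ge0$, such that
\[
K_{i,t}\to\overline B_{\rho_t}(c_t)\quad\text{for all }t>0,\qquad
\conv\Sigma_i,\ \conv\Sigma_i^*\to\overline B_1(c_0).
\]
\end{lemma}

\begin{proof}
We may assume that $A(\Sigma_i^*)\to a_*$, $M(\Sigma_i^*)\to m_*$ and $r_i\to r$. Let $M_\delta$ denote the Euclidean total absolute mean curvature. By \eqref{eq:metric},
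\[
M_\delta(\Gamma_{i,t})\le M(\Gamma_{i,t})+C\eps_i^2\int_{\Gamma_{i,t}}(1+|\II|)\,dA .
\]
By \eqref{eq:sff}, the last term tends to zero in $L^1(0,T)$ for every $T$. We may thus assume that it tends to zero for almost every $t$. Together with \eqref{eq:flow} and Proposition \ref{prop:euclid}(c), this gives
\begin{equation}\label{eq:upper}
\limsup_{i}m(K_{i,t})\le\limsup_{i}M_\delta(\Gamma_{i,t})\le\rho_t\,m_*\qquad\text{for almost every }t>0 .
\end{equation}
In particular, the sets $K_{i,t}$ are bounded uniformly in $i$. Since $E_{i,t}$ is outward minimizing,
\begin{equation}\label{eq:lower}
\liminf_{i}|\partial K_{i,t}|\ge\rho_t^2\,a_* .
\end{equation}
By \eqref{eq:approx}, both $\Sigma_i$ and $\Sigma_i^*$ lie within distance $\eps_i^3$ of $K_{i,t}$. We apply Proposition \ref{prop:euclid}(a) and (b) to $K_{i,t}$, and let first $i\to\infty$ and then $t\to0$. The result is
\[
m_*^2\ge16\pi a_*,\qquad m_*\ge4\pi r .
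\]
On the other hand, \eqref{eq:pocket} gives $2(4\pi-a_*)\le r(m_\infty-m_*)$. Therefore
\[
64\pi^2=16\pi a_*+16\pi(4\pi-a_*)\le m_*^2+2m_*(m_\infty-m_*)=m_\infty^2-(m_\infty-m_*)^2 .
\]
As $m_\infty\le8\pi$, it follows that $m_\infty=m_*=8\pi$, and then that $a_*=4\pi$.

Now \eqref{eq:upper}, \eqref{eq:lower} and Proposition \ref{prop:euclid}(a) show that, for almost every $t$, each Hausdorff limit of $K_{i,t}$ is a ball of radius $\rho_t$. A diagonal argument gives convergence for a countable dense set of such $t$. The limit balls are nested, so their centers satisfy $|c_t-c_s|\le|\rho_t-\rho_s|$. Hence $c_t$ extends continuously to $t\ge0$. Since $K_{i,t}$ is monotone in $t$, the convergence holds for all $t>0$.

Finally, any Hausdorff limit of $\conv\Sigma_i$ or of $\conv\Sigma_i^*$ is contained in $\overline B_1(c_0)$. Its surface area is at least $a_*=4\pi$, by the minimizing property of $\Sigma_i^*$. So it is the whole ball.
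\end{proof}

The next lemma contains Theorem \ref{thm:blowup}(i).

\begin{lemma}\label{lem:varifolds}
Both $\Sigma_i$ and $\Sigma_i^*$ converge as varifolds to $\partial B_1(c_0)$, and $E_i\to B_1(c_0)$ in $L^1$. For almost every $t>0$, $\Gamma_{i,t}$ converges as a varifold to $\partial B_{\rho_t}(c_t)$.
\end{lemma}

\begin{proof}
For $\Gamma_{i,t}$ we apply Proposition \ref{prop:rigid} in $(\R^3,\delta)$, using \eqref{eq:upper} and Lemma \ref{lem:balls}.

For $\Sigma_i$ and $\Sigma_i^*$ we have no bound on $M_\delta$, so we use the embedding $\iota$ instead. By Lemma \ref{lem:balls}, both surfaces lie in $B_{L+1}$ for large $i$. The maps
\[
F_i(x)=\eps_i^{-1}\big(\iota(\exp_{p_i}(\eps_ix))-\iota(p_i)\big)
\]
are isometric embeddings of $(B_{L+1},g_i)$ into $\R^q$, and they converge smoothly to a linear isometric embedding. Hence the mean curvature vectors of $F_i(\Sigma_i)$ and $F_i(\Sigma_i^*)$ have length at most $|H|+o(1)$. By Lemma \ref{lem:balls}, Proposition \ref{prop:rigid} applies to both sequences.

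Projecting onto the limiting $3$-plane, we obtain the convergence of $\Sigma_i$ and $\Sigma_i^*$, as varifolds and modulo $2$. Any $L^1$ limit of $\Omega_i^*$ is then a bounded set whose boundary modulo $2$ is $\partial B_1(c_0)$. It must be $B_1(c_0)$. By \eqref{eq:approx}, the sets $E_i$ have the same limit.
\end{proof}

\section{The curvature correction: the proof of Theorem \ref{thm:blowup}(ii)}\label{sec:correction}

We keep the notation of the previous section. To evaluate the Ricci terms in \eqref{eq:flow}, we show that the flows have asymptotically no jumps and that their level sets become concentric.

\begin{lemma}\label{lem:concentric}
The center $c_t=c$ does not depend on $t$. For every $T>0$ we have $\vol(P_i\cap E_{i,T})\to0$ and $E_{i,T}\to B_{\rho_T}(c)$ in $L^1$. If $F(x,\nu,t)$ is continuous and even in $\nu$, then
\begin{equation}\label{eq:equi}
\lim_{i\to\infty}\int_{G_i\cap E_{i,T}}F(x,\nu,u_i)\,dV=\int_0^T\frac{\rho_t}{2}\int_{\partial B_{\rho_t}(c_t)}F(x,\nu,t)\,dA\,dt .
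\end{equation}
\end{lemma}

\begin{proof}
Put $f_i=\frac12e^{u_i/2}|\nabla u_i|$. By the coarea formula,
\[
\int_{E_{i,T}\setminus E_i}(f_i-1)^2\,dV=\int_0^T\Big(\frac{\rho_t^2}{4}M(\Gamma_{i,t})-\rho_tA(\Gamma_{i,t})\Big)dt+\vol(E_{i,T})-\vol(E_i).
\]
By \eqref{eq:flow}, $M(\Gamma_{i,t})\le\rho_t(8\pi+o(1))$ uniformly for almost every $t$. Also $A(\Gamma_{i,t})=\rho_t^2(4\pi+o(1))$. So the integral on the right is at most
\[
-2\pi\int_0^T\rho_t^3\,dt+o(1)=-\frac{4\pi}{3}(\rho_T^3-1)+o(1).
\]
Lemmas \ref{lem:balls} and \ref{lem:varifolds} give $\vol(E_{i,T})-\vol(E_i)\le\frac{4\pi}3(\rho_T^3-1)+o(1)$. We conclude that
\[
\int_{E_{i,T}\setminus E_i}(f_i-1)^2\,dV\to0 .
\]
Since $f_i=0$ on $P_i$, it follows that $\vol(P_i\cap E_{i,T})\to0$. It also follows that $dV$ may be replaced by $f_i\,dV$ on the left of \eqref{eq:equi}. The coarea formula, Lemma \ref{lem:varifolds} and dominated convergence then prove \eqref{eq:equi}.

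The choice $F=1$ gives $\vol(E_{i,T})\to\frac{4\pi}3\rho_T^3$. As $E_{i,T}\subset K_{i,T}$, this means that $E_{i,T}\to B_{\rho_T}(c_T)$ in $L^1$. Taking for $F$ the coordinate functions, we now get
\[
\frac{4\pi}{3}\big(\rho_T^3c_T-c_0\big)=2\pi\int_0^T\rho_t^3c_t\,dt\qquad\text{for all }T>0 .
\]
Thus $c_T$ is of class $C^1$ in $T$, and differentiation gives $c_T'=0$.
\end{proof}

\begin{lemma}\label{lem:hull}
We have
\[
M(\Sigma_i^*)\ge\sqrt{16\pi A(\Sigma_i^*)}-\frac{2\pi}{3}\Sc_g(p)\,\eps_i^2-o(\eps_i^2).
\]
\end{lemma}

\begin{proof}
Fix $i$. For large $t$ the set $E_{i,t}$ contains $\overline B_{L+2}$, so $\Gamma_{i,t}$ and $\partial K_{i,t}$ lie in the flat region. For almost every such $t$, Proposition \ref{prop:euclid} and the outward minimizing property give
\[
M(\Gamma_{i,t})^2\ge m(K_{i,t})^2\ge16\pi|\partial K_{i,t}|\ge16\pi e^tA(\partial E_i).
\]
Inserting this into \eqref{eq:flow}, we find
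\begin{equation}\label{eq:infty}
M(\partial E_i)\ge\sqrt{16\pi A(\partial E_i)}+\int_{G_i}e^{-u_i/2}\Ric_{g_i}(\nu,\nu)\,dV-\int_{P_i}|\Ric_{g_i}|\,dV .
\end{equation}

By \eqref{eq:metric}, $\eps_i^{-2}\Ric_{g_i}$ converges in $C^1$ to a symmetric tensor $\mathcal R$ supported in $\overline B_{L+2}$. On $B_{L+1}$, which contains $B_1(c)$, we have $\tr\mathcal R=\Sc_g(p)$. Choose $T$ with $\overline B_{L+2}\subset B_{\rho_T}(c)$. Then $\vol(B_{L+2}\setminus E_{i,T})\to0$. By Lemma \ref{lem:concentric}, the last integral in \eqref{eq:infty} is $o(\eps_i^2)$, and
\begin{equation}\label{eq:riclimit}
\eps_i^{-2}\int_{G_i}e^{-u_i/2}\Ric_{g_i}(\nu,\nu)\,dV\longrightarrow\int_{|x-c|>1}\frac{\mathcal R(n,n)}{|x-c|}\,dx,\qquad n=\frac{x-c}{|x-c|}.
\end{equation}

By the contracted Bianchi identity, $\mathcal G=\mathcal R-\frac12(\tr\mathcal R)\delta$ is divergence free. Since it has compact support, $\int\langle\mathcal G,D\xi\rangle\,dx=0$ for every Lipschitz vector field $\xi$. We take $\xi=(x-c)/\max\{1,|x-c|\}$. Inside $B_1(c)$ we have $D\xi=\delta$, so $\langle\mathcal G,D\xi\rangle=-\frac12\tr\mathcal R$. Outside we have $D\xi=(\delta-n\otimes n)/|x-c|$, so $\langle\mathcal G,D\xi\rangle=-\mathcal R(n,n)/|x-c|$. Hence the limit in \eqref{eq:riclimit} equals
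\[
-\frac12\int_{B_1(c)}\tr\mathcal R\,dx=-\frac{2\pi}{3}\Sc_g(p).
\]
The lemma follows from \eqref{eq:infty} and \eqref{eq:approx}.
\end{proof}

It remains to pass from the hull back to the surface. By Lemma \ref{lem:balls}, $r_i\to1$ and $y_i\to c$. By \eqref{eq:metric} and \eqref{eq:div}, $\eps_i^{-2}(\dv_\Pi X_i-2)$ converges uniformly to the continuous function
\[
(x,\Pi)\mapsto\tfrac12\tr_\Pi\big((x-c)^a\partial_ah\big).
\]
Since $\Sigma_i$ and $\Sigma_i^*$ have the same varifold limit, the error in \eqref{eq:pocket} improves to $\mathsf e_i=o(\eps_i^2)$. Thus
\[
\mathsf m_i\ge(2-o(1))\,\mathsf a_i-o(\eps_i^2).
\]
Also, $\sqrt{16\pi A(\Sigma_i^*)}=8\pi-(1+o(1))\mathsf a_i$, because $\mathsf a_i\to0$. Together with Lemma \ref{lem:hull}, these give
\[
M(\Sigma_i)=M(\Sigma_i^*)+\mathsf m_i\ge8\pi+(1-o(1))\,\mathsf a_i-\frac{2\pi}{3}\Sc_g(p)\,\eps_i^2-o(\eps_i^2).
\]
As $\mathsf a_i\ge0$, we obtain
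\[
64\pi^2-M(\Sigma_i)^2\le\frac{32\pi^2}{3}\Sc_g(p)\,\eps_i^2+o(\eps_i^2).
\]
The deficit of the original surface in $(N,g)$ is the left-hand side multiplied by $3/(32\pi^2\eps_i^2)$. This completes the proof of Theorem \ref{thm:blowup}.

\section{The comparison inequalities: the proofs of Theorems \ref{thm:local} and \ref{thm:profile}}\label{sec:comparison}

Inequality \eqref{eq:main} says that $J(\Sigma)<6\kappa$. We first reduce to connected surfaces. For small $a>0$ put $f(a)=\sqrt{16\pi a-4\kappa a^2}$. The quotient $f(a)/a$ is decreasing, so $f$ is subadditive. Hence, if a closed surface of small area violates \eqref{eq:main}, so does one of its components.

Suppose that the first assertion of Theorem \ref{thm:local} fails. Then there are radii $s_i\to0$ and closed surfaces $\Sigma_i\subset B_{s_i}(p)$ with $J(\Sigma_i)\ge6\kappa$. Near $p$, the gradient of $\frac12\operatorname{dist}(p,\cdot)^2$ has divergence at least $1$ along every $2$-plane. The first variation formula gives $A(\Sigma_i)\le s_iM(\Sigma_i)$, whence
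\[
s_i^{-2}A(\Sigma_i)^2\le16\pi A(\Sigma_i)+4|\kappa|A(\Sigma_i)^2 .
\]
It follows that $A(\Sigma_i)\to0$, so we may assume that each $\Sigma_i$ is connected. The hypotheses of Theorem \ref{thm:blowup} hold, and the limit point is $p$. Therefore $6\kappa\le\Sc_g(p)$, a contradiction. This proves \eqref{eq:main}. Formula \eqref{eq:recover} follows from it and \eqref{eq:spheres}.

Suppose next that the first assertion of Theorem \ref{thm:profile} fails. Then there are connected closed surfaces with $A(\Sigma_i)\to0$ and $J(\Sigma_i)\ge6\kappa$. Theorem \ref{thm:blowup} produces a point with $\Sc_g(p)\ge6\kappa$, again a contradiction. Letting $6\kappa$ decrease to $\max\Sc_g$, we get the lower bound for $\mu_g$. The upper bound follows from \eqref{eq:spheres}, because the geodesic spheres around a maximum point of $\Sc_g$ attain every small area.

\appendix

\section{Total mean curvature along the weak flow: the proof of Proposition \ref{prop:flow}}\label{app:flow}

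For smooth flows, \eqref{eq:flow} follows from the evolution equation of $H$. Its weak form in Euclidean space is due to Huisken and to Freire and Schwartz \cite{FS}, and closely related Riemannian formulas appear in \cite{BPP}. We give a direct proof, which keeps track of the set $P$.

We use the elliptic regularization of \cite[Sections 3 and 5]{HI}. There is a sequence $\eta\to0$ and there are smooth functions $v=v_\eta$, defined on domains exhausting $\R^3\setminus E$, such that $v=0$ on $\partial E$ and
\[
\dv Z=w,\qquad\text{where}\quad w=\sqrt{|\nabla v|^2+\eta^2},\quad Z=\frac{\nabla v}{w}.
\]
On bounded sets, $v\to u$ uniformly and $|\nabla v|$ is uniformly bounded. Moreover, for almost every $t$, the hypersurfaces
\[
\Gamma_t^\eta=\{(x,s):\ v(x)-\eta s=t\}\subset\R^3\times\R
\]
converge locally in $C^1$ to $\Gamma_t\times\R$.

Let $z=|Z|$, so that $1-z^2=\eta^2/w^2$. Write $Z=ze$ with $|e|=1$, where $e$ is arbitrary if $z=0$. With $Q=I-Z\otimes Z$ we have $\nabla Z=w^{-1}Q\nabla^2v$. This endomorphism is conjugate to the symmetric one
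\[
S=w^{-1}Q^{1/2}(\nabla^2v)\,Q^{1/2},
\]
whose eigenvalues are the principal curvatures of $\Gamma_t^\eta$. Put $b=S(e,e)$. Since $\tr S=w$,
\begin{equation}\label{eq:kato}
|S|^2\ge b^2+\tfrac12(w-b)^2 .
\end{equation}
Using $\nabla w=(\nabla^2v)Z$, we also find
\begin{equation}\label{eq:small}
\langle\nabla_ZZ,Z\rangle=z^2b,\qquad \dv\big(\eta^2w^{-1}Z\big)=\eta^2-z^2wb .
\end{equation}

Consider the vector field $Y=wZ-\nabla_ZZ$. The Ricci identity and \eqref{eq:small} give
\begin{equation}\label{eq:Y}
\dv Y=w^2-|S|^2-\Ric(Z,Z),\qquad \langle Y,\nabla v\rangle=|\nabla v|^2-z^2wb .
\end{equation}
Along $\partial E$ we have $Z=\pm z\nu$, where $\nu$ is the outward normal, so $\langle Y,\nu\rangle=z^2H\le H$ there. Set $\tilde Y=Y+\frac32\eta^2w^{-1}Z$. By \eqref{eq:kato}, \eqref{eq:small} and \eqref{eq:Y},
\[
\dv\tilde Y-\tfrac12\langle\tilde Y,\nabla v\rangle+\Ric(Z,Z)\le2\eta^2+(1-z^2)wb-\tfrac32b^2\le3\eta^2 .
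\]
In the last step we used $(1-z^2)w\le\eta$. Equivalently,
\begin{equation}\label{eq:pointwise}
\dv\big(e^{-v/2}\tilde Y\big)\le e^{-v/2}\big(3\eta^2-\Ric(Z,Z)\big).
\end{equation}

Let $\varphi$ be smooth and nonincreasing, with $\varphi(0)=1$ and $\varphi(t)=0$ for large $t$. Put $\psi(t)=-e^{-t/2}\varphi'(t)$. All volume integrals below are taken over the part outside $E$ of a fixed ball, chosen so large that $\varphi(v)$ vanishes near its boundary for small $\eta$. By \eqref{eq:small} and an integration by parts,
\begin{equation}\label{eq:negligible}
\int\theta(v)\,z^2wb\,dV=O(\eta)\qquad\text{for every fixed smooth function }\theta .
\end{equation}
We multiply \eqref{eq:pointwise} by $\varphi(v)$ and integrate by parts. By \eqref{eq:Y} and \eqref{eq:negligible},
\begin{equation}\label{eq:integrated}
\int\psi(v)|\nabla v|^2\,dV\le M(\partial E)-\int\varphi(v)e^{-v/2}\Ric(Z,Z)\,dV+O(\eta).
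\end{equation}

We claim that $Z\to\nu$ locally in measure on $G$. Let $\zeta\ge0$ be a test function supported outside $\overline E$. Since $\dv(\zeta Z)$ is bounded, $\int\zeta\langle Z,\nabla v-\nabla u\rangle\,dV\to0$. Since $\langle Z,\nabla v\rangle\ge|\nabla v|-\eta$, lower semicontinuity gives
\[
\liminf_{\eta\to0}\int\zeta\langle Z,\nabla u\rangle\,dV\ge\int\zeta|\nabla u|\,dV .
\]
The claim follows, because $|Z-\nu|^2\le2(1-\langle Z,\nu\rangle)$.

We now let $\eta\to0$ in \eqref{eq:integrated}. Lower semicontinuity and the coarea formula on the left, and the claim on the right, yield
\[
\int_0^\infty\psi(t)M(\Gamma_t)\,dt\le M(\partial E)-\int_G\varphi(u)e^{-u/2}\Ric(\nu,\nu)\,dV+\int_P\varphi(u)|\Ric|\,dV .
\]
Here $-\varphi'$ may be any smooth probability density with compact support in $(0,\infty)$. This proves \eqref{eq:flow}.

To prove \eqref{eq:sff}, write $\Lambda=M(\partial E)+\int|\Ric|\,dV$. Choosing $\varphi$ in \eqref{eq:integrated} with $\psi>0$ on $[-1,T+2]$, we get
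\[
\int_{\{v\le T+2\}}w^2\,dV\le C_T\Lambda+o(1).
\]
Next we multiply the first identity in \eqref{eq:Y} by $\varphi_1(v)$, where $\varphi_1$ is smooth and nonincreasing, equal to $1$ on $(-\infty,T+1]$ and to $0$ on $[T+2,\infty)$. An integration by parts and \eqref{eq:negligible} give
\[
\int_{\{v\le T+1\}}|S|^2\,dV\le C_T\Lambda+o(1).
\]
The gradient of $v-\eta s$ has length $w$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\int_0^T\!\!\int_{\Gamma_t^\eta\cap\{0<s<1\}}|\II|\,d\mathcal H^3\,dt\le\int_{\{v\le T+1\}}|S|\,w\,dV\le C_T\Lambda+o(1),
\]
where again only points over the fixed ball are counted. In a local graph representation, the integrand of $\int|\II|$ is the norm of an affine function of the second derivatives, with coefficients depending continuously on the $1$-jet. This integral is therefore lower semicontinuous under $C^1$ convergence. Fatou's lemma now gives \eqref{eq:sff}.

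\section{Surfaces with an almost round convex hull: the proof of Proposition \ref{prop:rigid}}\label{app:rigid}

By approximation and scaling, we may assume that the $S_i$ are smooth and that $B$ is the closed unit ball of $\R^3\times\{0\}$, with boundary $S^2$. It suffices to prove convergence along a subsequence. By Allard's compactness theorem \cite{Al}, we may assume that $S_i$ converges to an integral varifold $V$ of mass $4\pi$ supported in $B$. We may also assume that $|\mathbf H|\,dA$ converges to a measure $\omega$ of mass at most $8\pi$.

Write the first variation of $V$ as $X\mapsto\int\langle X,\mathbf n\rangle\,d\lambda$, with $|\mathbf n|=1$ and $\lambda\le\omega$. The choice $X=x$ gives
\[
8\pi=\int\langle x,\mathbf n\rangle\,d\lambda\le\lambda(\R^q)\le\omega(\R^q)\le8\pi .
\]
Hence $\lambda=\omega$, this measure is carried by $S^2$, and $\mathbf n=x$ almost everywhere.

We first show that $S^2\subset\spt V$. Suppose that $y\in S^2$ and that $\overline B_{4\ell}(y)$ does not meet $\spt V$. Then $\omega=\lambda$ vanishes on this ball. So the area of $S_i\cap B_{4\ell}(y)$ tends to zero, and so does the integral of $|\mathbf H|$ over it. On the other hand, $S_i$ contains points converging to $y$, because $\conv S_i\to B$. Since $S_i$ is connected, for large $i$ and every $s\in[\ell,2\ell]$ there is $x_s\in S_i$ with $|x_s-y|=s$.

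We use the following alternative \cite[Lemma 1.2]{T08}, in which $D(x,\tau)$ is an intrinsic ball in a closed surface and $\gamma>0$ is a universal constant. Either $D(x,\ell)$ has area at least $\gamma\ell^2$, or $\int_{D(x,\tau)}|\mathbf H|\,dA\ge\gamma\tau$ for some $\tau\in(0,\ell]$. For large $i$, the second case must occur at each $x_s$, with some radius $\tau_s$. Among the intervals $[s-\tau_s,s+\tau_s]$ we select a disjoint subfamily of total length at least $\ell/5$. The corresponding balls $D(x_s,\tau_s)$ are disjoint, and so
\[
\int_{S_i\cap B_{4\ell}(y)}|\mathbf H|\,dA\ge\frac{\gamma\ell}{10}.
\]
This is a contradiction.

Next we bound the density $\Theta$ of $V$ from below on $S^2$. We use reflection in the sphere, a device familiar from free boundary problems \cite{GJ,Vo}. For $a\in\R^q$ and $\tau>0$, Simon's monotonicity identity \cite{Si} gives
\begin{equation}\label{eq:mono}
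\pi\Theta(a)\le\frac{\|V\|(B_\tau(a))}{\tau^2}+\frac12\int_{B_\tau(a)\setminus\{a\}}\Big(1-\frac{|x-a|^2}{\tau^2}\Big)k_a(x)\,d\lambda(x),
\end{equation}
where, for $|x|=1$,
\[
k_a(x)=\frac{\langle x-a,x\rangle}{|x-a|^2}=\frac12+\frac{1-|a|^2}{2|x-a|^2}.
\]
Indeed, one tests the first variation with $(\max\{|x-a|,\sigma\}^{-2}-\tau^{-2})_+(x-a)$ and lets $\sigma\to0$. This is allowed because $k_a$ is bounded on $S^2\setminus\{a\}$.

Let $0<|a|\le1$ and $a^*=a/|a|^2$. On $S^2$ we have $|x-a^*|=|x-a|/|a|$, and hence $k_a+k_{a^*}=1$. We add \eqref{eq:mono} at $(a,\tau)$ and at $(a^*,\tau/|a|)$ to obtain
\[
\pi\Theta(a)\le\frac{\|V\|(B_\tau(a))+\|V\|(B_{\tau/|a|}(a^*))}{\tau^2}+\frac12\lambda(B_\tau(a)).
\]
The points with $\Theta\ge1$ are dense in $\spt V$, which contains $S^2$. Letting such points tend to $y\in S^2$, we get
\[
\pi\le\frac{2\|V\|(\overline B_\tau(y))}{\tau^2}+\frac12\lambda(\overline B_\tau(y)).
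\]
Thus $\Theta\ge1/2$ at every point of $S^2$ other than the countably many atoms of $\lambda$.

The density of an integral $2$-varifold vanishes $\mathcal H^2$-almost everywhere outside the rectifiable set which carries it. That set therefore contains almost all of $S^2$, with multiplicity at least one. As the total mass is $4\pi$, $V$ is the sphere $S^2$ with multiplicity one.

Finally, White \cite{Wh} proved that if integral varifolds converge with locally bounded first variation, and the boundaries of the associated flat chains modulo $2$ converge, then these chains converge to the chain associated with the limit. The surfaces $S_i$ have no boundary, so they converge to $S^2$ modulo $2$. This completes the proof.

\end{document}
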